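\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{algo}[1]{\par\medskip\hrule\smallskip\noindent{\bf Algorithm} {\sc #1.}\par\noindent}{\par\smallskip\hrule\medskip}
\newcommand{\eps}{\varepsilon}
\newcommand{\Opt}{\text{\sc Opt}}

\title{\bf Paying as the Tree Grows: An Elementary Proof for Partial and Budgeted Connected Domination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Khuller, Purohit and Sarpatwar (SODA 2014) showed that the \emph{partial} connected dominating set problem can be approximated within $4\ln\Delta+2+o(1)$, and the \emph{budgeted} problem within $\frac1{13}(1-\frac1e)$. Both proofs rest on Garg's 2-approximation for $k$-MST. We give a short proof that needs neither that algorithm nor any other outside result. It yields the ratios $4\ln\Delta+2$ and $\frac19$, and it also covers the extension to special submodular profits. The idea is to grow a tree in an order in which every edge is paid for by prizes already collected. Such a tree can be cut off as soon as the quota or the budget is reached.
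\end{abstract}

\section{Introduction}

In the \emph{connected dominating set} problem ({\sc Cds}) one looks for a smallest connected set of vertices that dominates a graph. Guha and Khuller~\cite{GK} gave greedy algorithms with ratio $O(\ln\Delta)$, where $\Delta$ is the maximum degree, and the problem inherits the logarithmic hardness of set cover~\cite{Feige}.

When the set serves as the backbone of a wireless network, reaching every client may cost too much. The \emph{partial} problem ({\sc Pcds}) therefore asks only that a given number of vertices be dominated. The \emph{budgeted} problem ({\sc Bcds}) fixes the size of the backbone and maximizes the number dominated. Khuller, Purohit and Sarpatwar~\cite{KPS} obtained the ratios $4\ln\Delta+2+o(1)$ and $\frac1{13}(1-\frac1e)$ for these problems. They label each vertex with its gain in a run of the greedy dominating set algorithm, and pass the labels to a 2-approximation for quota Steiner tree~\cite{Garg,JMP}. That subroutine is by far the hardest part of their proof. The purpose of this paper is to remove it without losing anything in the ratios.

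\subsection{Other Related Work}

Lamprou, Sigalas and Zissimopoulos~\cite{LSZ} kept the subroutine and refined the steps around it, obtaining $(1-e^{-7/8})/11$ for {\sc Bcds}. For $h$-hop independent submodular profits, Xu et al.~\cite{Xu} obtained $(1-\frac1e)/(2h+3)$ and Wang et al.~\cite{Wang} obtained $(1-\frac1e)/(2h+2)$. Domination is the case $h=3$, where the latter is about $0.079$. We know of no proof of the {\sc Pcds} bound that avoids $k$-MST.

Several of our ingredients are borrowed. Using greedy gains as prizes is the idea of~\cite{KPS}. Section~\ref{sec:chains} is the moat growing method of Goemans and Williamson~\cite{GW} in local ratio form; see Gutner~\cite{Gutner} for a treatment of that kind. Comparing the resulting tree with a walk is due to Chaudhuri et al.~\cite{CGRT}, and Dezfuli et al.~\cite{DFPS} prove such a comparison by a similar induction. Our ordering of the tree plays the role of the vertex picking step in Garg's algorithm~\cite{Garg,BMWW}. Incremental prize-collecting trees with a different guarantee were studied by Disser et al.~\cite{DGKL}. Lemma~\ref{lem:price} adapts the usual set cover pricing~\cite{Chvatal} and the analysis of the look-ahead greedy algorithm of~\cite{GK}. Meeting a quota in rounds is familiar from early work on $k$-MST~\cite{AABV}.

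\subsection{Our Contributions}
\begin{itemize}
\item[-] Sections~\ref{sec:chains} and~\ref{sec:grow} build one procedure that serves both problems. What we add to the ingredients above is a prefix inequality that survives the local ratio induction, and a greedy rule with two fees that sets aside the cost of connection in advance.
\item[-] Section~\ref{sec:partial} derives the ratio $4\ln\Delta+2$ for {\sc Pcds}.
\item[-] Section~\ref{sec:budget} derives the ratio $\frac19$ for {\sc Bcds} in a few lines. This also improves the ratios listed above.
\item[-] Section~\ref{sec:general} extends both results to special submodular profits.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

Let $G=(V,E)$ be an undirected graph with maximum degree $\Delta\ge1$. We write $N[A]$ for the set dominated by $A$, that is, $A$ together with its neighbors. A set is \emph{connected} if it induces a connected subgraph. We often identify a tree with its vertex set.

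\medskip\noindent{\sc Partial Connected Dominating Set (Pcds).} The input is $G$ and a quota $n'\ge1$. Minimize $|S|$ over connected sets $S$ with $|N[S]|\ge n'$. We assume that such a set exists.

\medskip\noindent{\sc Budgeted Connected Dominating Set (Bcds).} The input is $G$ and a budget $k\ge1$. Maximize $|N[S]|$ over connected sets $S$ with $|S|\le k$.

\medskip
If a connected set $S$ does not dominate its component, some vertex is at distance two from $S$. Adding the vertex in between keeps $S$ connected and enlarges $N[S]$. We call this step \emph{padding}.

\section{Shortcomings of Prior Approaches}

The proofs in~\cite{KPS} use the following theorem~\cite{Garg,JMP}: given nonnegative integer edge costs, vertex profits and a quota, one can find in polynomial time a tree that meets the quota at no more than twice the minimum cost. On top of it come a charge transfer argument for {\sc Pcds} and a decomposition into thirteen subtrees for {\sc Bcds}.

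Nearly all of the difficulty lies in the quoted theorem. Indeed, if it is granted, the {\sc Pcds} bound takes one paragraph, which we give for comparison and do not use later. Let $S^*$ be optimal, guess $k=|S^*|$, and suppose $k\ge2$, so that $n'\le\Delta k$. If $n'\le3k$, padding alone suffices. Otherwise run the greedy dominating set algorithm, and give each pick a profit equal to the number of vertices it newly dominates. Consider only the picks within distance two of $S^*$, and let $r_t$ be $n'$ minus the profit of the first $t$ of them. Until the next such pick, at least $r_t$ vertices of $N[S^*]$ are undominated. Hence $r_{t+1}\le(1-\frac1k)r_t$ while $r_t>0$, which is the recurrence used in~\cite{KPS} for {\sc Bcds}. So $r_t\le3k$ for some $t\le k(\ln\Delta-1)+1$. These $t$ picks and $S^*$ lie in a tree with at most $k-1+2t$ edges. The quoted theorem with quota $n'-3k$, followed by padding, gives a solution of size at most $2k-1+4t+3k\le(4\ln\Delta+1)k+3$.

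A real simplification must therefore remove that theorem. Even in its streamlined form~\cite{BMWW}, Garg's proof searches for a critical Lagrange multiplier, compares two infinitesimally different primal-dual runs, passes between them one tie at a time, and then prunes and picks vertices to hit the quota exactly. We need none of this, because our multiplier is given by a formula and our trees can be cut off anywhere.

\section{Solvent Chains}\label{sec:chains}

In this section a graph has nonnegative rational edge costs $c$ and vertex prizes $p$, and may have parallel edges. The \emph{surplus} of a tree or walk $W$ is $p(W)-c(W)$. A walk collects each prize once and pays for every traversal of an edge.

A \emph{chain} is a sequence of trees $T_1\subset\dots\subset T_m$ in which $T_i$ has $i$ vertices. Its surplus is that of $T_m$. It is \emph{solvent} if
\[
c(T_{i+1})\le p(T_i)\qquad\text{for all } i<m .
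\]
Suppose the set $X$ of vertices with positive prize is nonempty, and let $0<2\eps\le\min_{x\in X}p(x)$. The \emph{$\eps$-reduction} $(c',p')$ lowers each prize in $X$ by $2\eps$ and sets
\[
c'(uv)=\max\bigl\{0,\ c(uv)-\eps\,|\{u,v\}\cap X|\bigr\}.
\]

\begin{lemma}\label{lem:lift}
A solvent chain for $(c',p')$ with surplus $\sigma$ can be turned in polynomial time into a solvent chain for $(c,p)$ that starts in $X$ and has surplus at least $\sigma+2\eps$.
\end{lemma}
\begin{proof}
If the chain misses $X$, then $\sigma\le0$ and any single vertex of $X$ will do. Otherwise let $x_1,\dots,x_s$ be its vertices in $X$, in order of arrival. Let $R_j$ be the smallest subtree of $T_m$ containing $x_1,\dots,x_j$. If $x_j$ arrives in $T_i$, then $R_j\subseteq T_i$, so $R_j\cap X=\{x_1,\dots,x_j\}$. All other vertices of $R_j$ have degree at least two in $R_j$, so the degrees of $x_1,\dots,x_j$ sum to at most $2j-2$. Hence
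\begin{equation}\label{eq:deg}
c(R_j)\le c'(T_i)+2\eps(j-1).
\end{equation}
For $j\ge2$, solvency bounds the right side by $p'(T_{i-1})+2\eps(j-1)=p(R_{j-1})$. Passing from each $R_{j-1}$ to $R_j$ one vertex at a time therefore gives a solvent chain. Its surplus is at least $\sigma+2\eps$, by~\eqref{eq:deg} and $p(R_s)=p'(T_m)+2\eps s$.
\end{proof}

\begin{theorem}\label{thm:chain}
In polynomial time one can find a solvent chain whose surplus is at least that of every walk.
\end{theorem}
\begin{proof}
We argue recursively. If all prizes are zero, return a single vertex.

If an edge has cost zero, contract it, add the prizes of its ends, and recurse. No walk loses surplus under the contraction. Where the merged vertex arrives in the returned chain, insert the two ends one after the other. This preserves solvency and surplus.

Otherwise take the largest $\eps$ with $2\eps\le\min_{x\in X}p(x)$ and $\eps|\{u,v\}\cap X|\le c(uv)$ for all edges $uv$. Recurse on the $\eps$-reduction. A walk through $j$ distinct vertices of $X$ loses $2\eps j$ in prizes. It saves at least $\eps(2j-2)$ in cost, since it enters and leaves each of them, except at its two ends. Its surplus thus falls by at most $2\eps$, and Lemma~\ref{lem:lift} recovers this amount.

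Each reduction makes a prize or an edge cost vanish. So $|V|+|X|$, which never increases, falls at least every second step. A step at most doubles the common denominator of the data, and the running time is polynomial.
\end{proof}

\section{Greedy Labeling with Fees}\label{sec:grow}

\subsection{Algorithm}

The procedure below receives a set $U$ of vertices to be dominated, each worth $\lambda$, and a set $B$ of vertices that may be given prizes. Write $g(A)=|N[A]\cap U|$. The procedure builds a set $D$ greedily. At any moment, the \emph{gain} of $v$ is $g(D\cup\{v\})-g(D)$. Its \emph{fee} is $2$ if $N[v]$ meets $N[D]$, and $4$ otherwise. Its \emph{ratio} is its fee divided by its gain, or $\infty$ if the gain is zero.

\begin{algo}{Grow}
{\bf Input:} $U\subseteq V$, a nonempty $B\subseteq V$, and a rational $\lambda>0$.\\
{\bf Output:} A chain in $G$ that starts in $B$.
\begin{enumerate}\itemsep0pt
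\item Start with $D=\emptyset$, all prizes $0$, and all edge costs $1$.
\item While some vertex of $B$ has ratio at most $\lambda$, choose $v\in B$ of least ratio, set $p(v)$ to $\lambda$ times its gain, and add $v$ to $D$.
\item If $D=\emptyset$, return any vertex of $B$. Otherwise apply Theorem~\ref{thm:chain} to the $1$-reduction $(c',p')$, and convert the result by Lemma~\ref{lem:lift}.
\end{enumerate}
\end{algo}

The $1$-reduction is defined because each prize in $D$ is at least the fee paid, and so at least $2$. It makes every edge incident to $D$ free.

\subsection{Analysis}

A chosen vertex \emph{covers} the vertices of $U$ that it is the first to dominate. For $w\in U$, the \emph{price} $y(w)$ is the ratio at which the vertex covering $w$ was chosen, or $\lambda$ if $w$ is never covered. Every price is at most $\lambda$.

\begin{lemma}\label{lem:price}
If $u\in B$ and $Q\subseteq N[u]\cap U$, then $y(Q)\le4+\lambda|Q|/(2e)$.
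\end{lemma}
\begin{proof}
Let $d=|Q|$. We may assume $\lambda d>4$. List $Q$ as $w_d,\dots,w_1$ in the order of covering, with the vertices never covered last. Consider the moment just before $w_i$ is covered, or the end of Step~2 if it never is. In both cases $y(w_i)$ is at most the current ratio of $u$. If nothing in $Q$ is covered yet, this ratio is at most $4/d$. Otherwise $u$ has fee $2$ and gain at least $i$. Thus $y(w_i)\le\min\{\lambda,\max\{2/i,4/d\}\}$. This bound is nonincreasing in $i$, so
\[
y(Q)\le\int_0^{2/\lambda}\lambda\,dx+\int_{2/\lambda}^{d/2}\frac2x\,dx+\int_{d/2}^{d}\frac4d\,dx=4+2\ln\frac{\lambda d}4 .
\]
Now use $\ln z\le z/e$.
\end{proof}

\begin{lemma}\label{lem:grow}
The chain $T_1\subset\dots\subset T_m$ returned by {\sc Grow} has the following properties.
\begin{enumerate}
\item[(a)] $\lambda g(T_i)\ge i$ for every $i<m$.
\item[(b)] Suppose a walk of length $\ell$ has vertex set $S^*\subseteq B$, where $|S^*|\le k$ and $g(S^*)\ge r$ for an integer $r\ge1$. Then
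\[
\lambda g(T_m)-(m-1)\ \ge\ \Bigl(1-\frac1{2e}\Bigr)\lambda r-4k-\ell .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Each vertex is covered at most once, so $p(A)\le\lambda g(A)$ for every set $A$. Since $c(T_{i+1})=i$, solvency gives (a).

For (b), fix a set $Q$ of $r$ vertices of $N[S^*]\cap U$ and assign each to a vertex of $S^*$ that dominates it. Lemma~\ref{lem:price} gives $y(Q)\le4k+\lambda r/(2e)$. It is therefore enough to show that the chain has surplus at least $\sum_{w\in Q}(\lambda-y(w))-\ell$. If $D=\emptyset$, this holds because every price is $\lambda$. Otherwise, by Theorem~\ref{thm:chain} and Lemma~\ref{lem:lift}, it is enough to exhibit a walk with that much surplus under $(c',p')$.

Consider the spanning subgraph of free edges, and call a component a \emph{cluster} if it meets $D$. The cluster of $v\in D$ contains $N[v]$, so the first vertex chosen in each cluster paid the fee $4$. Hence every cluster $K$ satisfies
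\begin{equation}\label{eq:cluster}
p'(K)-2\ \ge\sum_{v\in K\cap D}\bigl(p(v)-\text{fee paid by }v\bigr)
=\sum_{v\in K\cap D}\ \sum_{w\text{ covered by }v}(\lambda-y(w)).
\end{equation}
Extend the given walk by one detour for each cluster that meets $N[S^*]$: step into the cluster, tour it for free, and step back. Each detour costs at most $2$. Every vertex that covers a member of $Q$ lies in one of these clusters, and all terms $\lambda-y(w)$ are nonnegative. Summing~\eqref{eq:cluster} over these clusters gives the required surplus.
\end{proof}

\section{Partial Connected Dominating Set}\label{sec:partial}

\subsection{Algorithm}

Let $S^*$ be an optimal solution and $k=|S^*|$. Root a spanning tree of $G[S^*]$ at a center $o$, so that its height $\rho$ is at most $k/2$. A depth-first traversal that ends at a deepest vertex is a walk through all of $S^*$ of length $\ell\le2k-\rho$. Let $B\supseteq S^*$ be the set of vertices within distance $\rho$ of $o$ in $G$. The \emph{deficit} of a set $S$ is $n'-|N[S]|$.

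\begin{algo}{Partial}
{\bf Input:} $G$, $n'$, and the triple $(k,o,\rho)$.\\
{\bf Output:} A connected set $S$ with $|N[S]|\ge n'$.
\begin{enumerate}\itemsep0pt
\item Start with $S=\{o\}$.
\item While the deficit $r$ exceeds $11k$, perform the following \emph{round}. Run {\sc Grow} with $U=V\setminus N[S]$, the set $B$, and $\lambda=11k/r$. Take the first $T_i$ with $g(T_i)\ge r$, or $T_m$ if there is none. Add it to $S$, together with a shortest path from $o$ to $T_1$.
\item Pad $S$ until the quota is met.
\end{enumerate}
\end{algo}

We try all triples and keep the smallest solution. A run is abandoned if a round leaves more than $3/4$ of its deficit or if padding gets stuck. With the correct triple, padding cannot get stuck, because the component of $o$ contains $N[S^*]$. We now analyze that run.

\subsection{Analysis}

\begin{lemma}\label{lem:round}
A round that meets the quota adds at most $11.5k$ vertices. A round that takes the deficit from $r$ to $r'>0$ adds at most $\min\{9k,\,4k\ln(r/r')\}$ vertices, and $r'\le3r/4$.
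\end{lemma}
\begin{proof}
A round that takes $T_i$ adds at most $\rho+i-1$ vertices. If it meets the quota, then either $i=1$ or Lemma~\ref{lem:grow}(a) gives $i-1\le\lambda g(T_{i-1})<11k$.

Otherwise $i=m$ and $g(T_m)=r-r'$. Put $x=r'/r$. Since $g(S^*)\ge r$, Lemma~\ref{lem:grow}(b) gives
\[
0\le\rho+m-1\le\Bigl(6+\frac{11}{2e}-11x\Bigr)k\le(8.03-11x)k .
\]
In particular $x\le3/4$. Finally $8.03-11x\le4\ln(1/x)$, because the minimum of $11x-4\ln x$ is $4+4\ln\frac{11}4>8.04$.
\end{proof}

\begin{theorem}\label{thm:partial}
{\sc Pcds} can be approximated within $4\ln\Delta+2$ in polynomial time.
\end{theorem}
\begin{proof}
Every vertex of $N[S^*]\setminus N[o]$ has a neighbor in $S^*\setminus\{o\}$, so the initial deficit satisfies $r_0\le(k-1)\Delta$. If $r_0<k$, padding gives $|S|\le k$. Otherwise let $r$ be the last deficit tested in Step~2 that is at least $k$. By Lemma~\ref{lem:round}, the rounds before that test add at most $4k\ln(r_0/r)$ vertices in total. We claim that at most $2k+4k\ln(r/k)$ vertices are added after it.

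If $r\le11k$, padding adds at most $r$ vertices, and $z\le2+4\ln z$ on $[1,11]$ by concavity. If $r>11k$, one more round either meets the quota or leaves a deficit below $k$. Including padding, this adds at most $11.5k<(2+4\ln11)k$ vertices. The claim follows, and so
\[
|S|\le1+2k+4k\ln\frac{(k-1)\Delta}{k}\le(4\ln\Delta+2)k,
\]
where the last step uses $k\ln(1-\frac1k)\le-1$.
\end{proof}

\section{Budgeted Connected Dominating Set}\label{sec:budget}

\subsection{Algorithm}
For each $r=1,\dots,|V|$, run {\sc Grow} with $U=B=V$ and $\lambda=9k/r$, and take $T_{\min\{k,m\}}$ as a candidate. Return the candidate that dominates the most vertices.

\subsection{Analysis}
\begin{theorem}\label{thm:budget}
{\sc Bcds} can be approximated within $\frac19$ in polynomial time.
\end{theorem}
\begin{proof}
Let $\Opt$ be the optimal value and $r\le\Opt$. If $m>k$, then $\lambda g(T_k)\ge k$ by Lemma~\ref{lem:grow}(a). If $m\le k$, apply Lemma~\ref{lem:grow}(b) to a walk of length at most $2k$ through an optimal solution. This gives $\lambda g(T_m)\ge9k(1-\frac1{2e})-6k\ge k$. In both cases the candidate dominates at least $k/\lambda=r/9$ vertices. Take $r=\Opt$.
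\end{proof}

\section{Generalized Connected Domination}\label{sec:general}

Let $f:2^V\to\mathbb Z_{\ge0}$ be monotone and submodular, given by a value oracle, and write $f_A(Y)=f(A\cup Y)-f(A)$. Following~\cite{KPS}, call $f$ \emph{special} if $f_{A\cup Z}(Y)=f_A(Y)$ whenever $N[Y]\cap N[Z]=\emptyset$. The generalized problems replace $|N[S]|$ by $f(S)$. The quota is now called $q$, and the deficit is $q-f(S)$.

\begin{theorem}
For special $f$, the budgeted problem has a $\frac19$-approximation. For the partial problem with optimum $k$, a solution of size at most $(4\ln q+2)k+1$ can be found in polynomial time.
\end{theorem}
\begin{proof}
Run {\sc Grow} with $g=f_S$, where $S$ is the current set, or $S=\emptyset$ in the budgeted case. This function is again special. We check that Lemma~\ref{lem:grow} still holds. Submodularity gives $p(A)\le\lambda g(A)$. In place of the vertices of $N[S^*]\cap U$ we use tokens. Write $S^*=\{u_1,u_2,\dots\}$ and
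\[
d_j(D)=g_{D\cup\{u_1,\dots,u_{j-1}\}}(\{u_j\}),\qquad\text{so that}\qquad\sum_jd_j(D)=g_D(S^*).
\]
Put $d_j(\emptyset)$ tokens on $u_j$, making $g(S^*)$ in all. When choosing $v$ lowers $d_j$ by $a$, let $v$ cover $a$ of the remaining tokens on $u_j$. Define prices as before. Then:
\begin{enumerate}\itemsep0pt
\item[(i)] the gain of $u_j$ is at least its number of uncovered tokens, by submodularity;
\item[(ii)] $v$ covers a token on $u_j$ only if $N[v]$ meets $N[u_j]$, because $g$ is special;
\item[(iii)] $v$ covers $g_D(\{v\})-g_{D\cup S^*}(\{v\})$ tokens, which is at most its gain.
\end{enumerate}
By (i) and (ii), the proof of Lemma~\ref{lem:price} applies to any set of tokens on one vertex. By (ii), a vertex that covers a token lies in a cluster meeting $N[S^*]$. By (iii), \eqref{eq:cluster} holds with $\ge$ in place of the equality. So Lemma~\ref{lem:grow} holds, and with it Lemma~\ref{lem:round}.

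For the budgeted problem we may assume $g(V)>0$. Call $r$ \emph{successful} if its candidate has $g$-value at least $r/9$. By the proof of Theorem~\ref{thm:budget}, every $r$ from $1$ up to the optimum of $g$ is successful, while $9g(V)+1$ is not. Binary search finds a successful $r$ with $r+1$ unsuccessful, and this $r$ is at least the optimum of $g$. Adding back $f(\emptyset)\ge0$ preserves the ratio.

For the partial problem, perform rounds while the deficit exceeds $11$. There are $O(\log q)$ of them. Then repeatedly add a vertex of $B$ with positive marginal value, together with a shortest path to $o$. Such a vertex exists in $S^*$ until the quota is met. If $\{o\}$ is not already feasible, let $r$ be the last positive deficit tested by the loop. The earlier rounds add at most $4k\ln(q/r)$ vertices. The rest of the run adds at most $11.5k$ vertices if $r>11$, and at most $rk/2$ otherwise. Both amounts are at most $2k+4k\ln r$, which gives the bound.
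\end{proof}

\section{Conclusion and Future Work}

The guarantees of~\cite{KPS} follow from a greedy labeling and a degree count in trees, with no $k$-MST algorithm. We chose the constants to reach those guarantees with little calculation and did not optimize them. The leading constant $4$ for {\sc Pcds} is still above the constant $1$ known for {\sc Cds}~\cite{GK}, and $\frac19$ is far from the hardness bound $1-\frac1e$ for {\sc Bcds}~\cite{LSZ}. It would be interesting to narrow either gap by equally elementary means.

\end{document}
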